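\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The zero sets of solutions to a non-Lipschitz reaction-diffusion equation, and their evolution from trivial initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which subsets of the line occur as the zero set, at a given time $T$, of a bounded solution to $u_t-u_{xx}=u|u|^{p-1}$, $0<p<1$, which is non-trivial at every positive time. They are exactly the sets with at most $\exp((\frac{1-p}{4(3+p)T}+o(1))R^2)$ points in $[-R,R]$ as $R\to\infty$. The bound holds for arbitrary bounded initial data, and every set which obeys it is produced by a solution with trivial initial data. We also prove that every solution with trivial initial data is a limit of solutions which start from finitely many fronts.
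\end{abstract}

\section{Introduction}

This paper concerns solutions, bounded on bounded time intervals, to
\begin{equation}\label{eq} u_t-u_{xx}=u|u|^{p-1}\quad\text{on }\R\times(0,\infty),\end{equation}
with $0<p<1$, and especially those for which
\begin{equation}\label{ic} u=0\quad\text{on }\R\times\{0\}.\end{equation}
Following Meyer and Needham \cite{MN}, we denote \eqref{eq}-\eqref{ic} by [CP]. We call a solution \emph{proper} if $u(\cdot,t)\not\equiv0$ for every $t>0$. Every other non-zero solution is a proper solution to [CP] started after a delay (Remark \ref{rmkproper}). For $Z\subset\R$, set
\[ \beta(Z)=\limsup_{R\to\infty}\frac{\log\left(1+\#(Z\cap[-R,R])\right)}{R^2}\in[0,\infty],\qquad \beta_*=\frac{1-p}{4(3+p)}. \]
The main result, Theorem \ref{main}, states that $Z$ is the zero set at time $T$ of a proper solution to \eqref{eq} if and only if
\begin{equation}\label{crit} \beta(Z)\le\beta_*/T, \end{equation}
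and that this solution can then be chosen to satisfy \eqref{ic}. Hence every zero set which can evolve from some bounded data also evolves from trivial data. The second result, Theorem \ref{dense}, describes the whole solution set of [CP] as the closure of the solutions which start, possibly after a delay, from finitely many fronts.

Aguirre and Escobedo \cite{AE} showed that one-signed solutions to [CP] are independent of $x$. In \cite{MN}, two-signed self-similar solutions were constructed, namely a front and a two-parameter family of localized solutions. A formal argument there suggested that the latter oscillate at a frequency with Gaussian growth. Clark and Meyer \cite{CM} constructed radial self-similar solutions in every dimension and proved that they oscillate. For general solutions to sublinear parabolic equations, space-like unique continuation and backward uniqueness of the zero solution were obtained in \cite{BM} and \cite{AB}, following the elliptic results in \cite{SW} and \cite{Ru}. The zero number theory of \cite{Ma}, \cite{An} and \cite{Ch} does not apply directly to \eqref{eq}, since the potential $|u|^{p-1}$ is unbounded, and we know of no published proof even that the zeros of $u(\cdot,T)$ are isolated. For comparison, a non-zero bounded solution to the heat equation has $O(R^2)$ zeros in $[-R,R]$, by Jensen's formula.

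Both halves of the main theorem use extremal solutions whose data take only two values $\pm A(x)$. Their construction and their separation properties are modelled on the linear theory of Chebyshev systems \cite{HR}, \cite{KS}. The constant $\beta_*$ enters the upper bound through a nonlinear Carleman inequality. It enters the construction through comparison with the localized solutions of \cite{MN}.

In Section 2 we collect the required properties of multiple zeros, and in Section 3 we introduce the extremal solutions. Section 4 shows that \eqref{crit} is necessary, and Section 5 that it is sufficient. Section 6 contains the approximation theorem, and Section 7 some consequences and open questions.

\section{Solutions and Multiple Zeros}

Throughout, $S(t)$ is the heat semigroup, $c$ and $C$ are positive constants, and
\[ f(u)=u|u|^{p-1},\quad F(u)=\frac{|u|^{1+p}}{1+p},\quad \alpha=\frac1{1-p},\quad \gamma=\frac{1+p}{2(3+p)}. \]
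We write $U(t)=((1-p)t)^\alpha$. A \emph{solution} with data $u_0\in L^\infty(\R)$ is a function, bounded on each strip $\R\times(0,T]$, which satisfies
\[ u(\cdot,t)=S(t)u_0+\int_0^tS(t-s)f(u(\cdot,s))\,ds\quad\forall t>0. \]
It follows that
\begin{equation}\label{sup} |u(x,t)|\le\left(\|u_0\|_\infty^{1-p}+(1-p)t\right)^\alpha, \end{equation}
and, if $|u|\le B$ up to time $t$, that
\begin{equation}\label{duh} |u-S(t)u_0|\le B^pt,\qquad |(u-S(t)u_0)_x|\le CB^pt^{1/2}. \end{equation}
By interior estimates, $u$ is classical for $t>0$, and $u_x$, $u_{xx}$, $u_t$ are bounded on $\R\times[\delta,T]$ in terms of $\delta$, $T$ and $\|u_0\|_\infty$.

Convergence of solutions will mean locally uniform convergence of $(u,u_x)$ in $t>0$. A sequence of solutions with uniformly bounded data has a convergent subsequence, whose limit is a solution with the weak$^*$ limit of the data. The same holds when the $k$-th term solves the equation with the odd Lipschitz nonlinearity
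\[ f_k(u)=u\max\{|u|,1/k\}^{p-1}. \]
In particular, solutions exist for all bounded data, and every bounded classical solution on a strip extends to a solution.

A zero of a function $w$ is \emph{multiple} if $w_x$ also vanishes there, and \emph{simple} otherwise. A \emph{box} for $w$ is a closed rectangle in $t>0$ such that $w$ has no zeros on the vertical sides and only simple zeros on the horizontal sides. Its \emph{loss} is the number of zeros on the bottom minus the number on the top.

\begin{rmk}\label{rmkbox}
If $(\tilde w,\tilde w_x)$ is continuous and uniformly close to $(w,w_x)$ on a box for $w$, then the rectangle is a box for $\tilde w$ with the same loss. If this loss is positive, then $\tilde w$ has a multiple zero in the box, by the implicit function theorem (compare \cite[Lemma 2.6]{DM}).
\end{rmk}

Let $\Sigma_N$ be the set of step functions $\sigma:\R\to\{-1,1\}$ with at most $N$ jumps. The linear theory is needed in the following form.

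\begin{lem}\label{lin}
Let $w$ be a bounded mild solution to $w_t-w_{xx}=Qw$ on $\R\times(0,T]$ with data $w_0\in L^\infty(\R)$, where $Q\ge0$ and, for some $q>1$,
\begin{equation}\label{pot} \sup_{x\in\R,\ 0<t\le T}\int_x^{x+1}Q(y,t)^q\,dy<\infty. \end{equation}
If $w_0=0$, then $w\equiv0$. Otherwise the following hold.
\begin{enumerate}
\item[(i)] Each multiple zero with $t<T$ lies in arbitrarily small boxes. The loss of any box is at least twice the number of multiple zeros in it.
\item[(ii)] Suppose that $\sigma w_0\ge0$ for some $\sigma\in\Sigma_N$. If $w(\cdot,T)$ has $j$ simple zeros and $w$ has $k$ multiple zeros in $\R\times(0,T]$, then $j+2k\le N$. If $j=N$, then $w(\cdot,T)$ and $\sigma$ have the same sign near $+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $Q$ by zero to $t>T$. By \eqref{pot}, $S(t)Q(\cdot,s)$ and its $x$-derivative are $O(t^{-1/2q})$ and $O(t^{-1/2-1/2q})$ as $t\to0$, and both rates are integrable. Hence bounded mild solutions exist and are unique. The solution $g$ with data $1$ satisfies $g\ge1$, with $g$ and $g_x$ bounded and continuous. Thus $z=w/g$ is a strong solution to $z_t=z_{xx}+bz_x$, with $b=2g_x/g$ bounded.

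We use two known facts about this equation. The first is Sturm's consequence of the maximum principle \cite{Ma}: the sequence of signs taken by $z(\cdot,t)$ is a subsequence of that taken at any earlier time. This holds between two vertical lines on which $z\neq0$. It also holds on $\R$, including from $t=0$, as one sees by smooth approximation of $b$ and $w_0$. The second is Chen's theorem \cite{Ch}: if $z\not\equiv0$, then for each $(x_0,t_0)$ with $t_0>0$ there is an integer $m\ge0$ such that, as $\epsilon\to0$, $\epsilon^{-m}z(x_0+\epsilon x,t_0+\epsilon^2t)$ converges locally uniformly in $t\le0$ to a non-zero multiple of the heat polynomial of degree $m$. This polynomial equals $x^m$ at $t=0$, and has $m$ simple zeros for $t<0$.

Consequently the zeros of $w(\cdot,t_0)$ are isolated. Near a multiple zero, where $m\ge2$, there are at least two more sign changes just before time $t_0$ than at time $t_0$. Together with the first fact, this gives (ii) and the inequality in (i). It also shows that a rectangle with no zeros on its vertical sides contains finitely many multiple zeros, so that small boxes exist.
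\end{proof}

The difference of two solutions $u$ and $v$ satisfies the equation in Lemma \ref{lin} with
\begin{equation}\label{Q} 0\le Q\le2\max\{|u|,|v|\}^{p-1}. \end{equation}
Fix $q\in(1,\alpha)$. Then the local form of \eqref{pot} holds near each point which is not a multiple zero of both $u$ and $v$. In particular, \eqref{pot} holds when $v$ is a non-zero \emph{steady state}, that is, a solution to $\phi''+f(\phi)=0$. These are periodic with simple zeros, and there is one through each non-zero value of $(\phi,\phi')$ at any point. Its $C^1$ norm and period tend to zero with that value.

\begin{lem}\label{stab}
Let $u$ be a solution such that, for each $t>0$, $u(\cdot,t)$ vanishes on no interval and has finitely many sign changes on bounded intervals. Then the multiple zeros of $u$ are isolated, and each lies in arbitrarily small boxes with loss at least two.
\end{lem}

\begin{proof}
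Suppose that $u\neq0$ on $\{a,b\}\times J$, with $J$ an open interval. We first find a subinterval of times at which all zeros in $[a,b]$ are simple. The number of sign changes in $[a,b]$ is finite and lower semicontinuous in $t$. By Baire's theorem it is bounded on a subinterval, and it is constant near a time at which it is largest there. After shrinking $J$ and dividing $[a,b]$ by vertical lines on which $u\ne0$, we may assume that this constant is $0$ or $1$.

Where $u$ has one sign, $|u|$ is a supersolution to the heat equation. Since $u$ vanishes on no interval, the strong maximum principle shows that there are no zeros in the first case. In the second case it shows that there is exactly one zero $z(t)$, which is continuous in $t$. For $t_0\in J$ and $L$ large, $z(t)-L(t-t_0)^2$ has a local maximum at some $t_*\in J$. A parabola therefore touches the zero curve from the right at time $t_*$, and Hopf's lemma gives $u_x(z(t_*),t_*)\ne0$. This persists for nearby times.

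Hence each multiple zero $P$ lies in arbitrarily small boxes. Fix one, take $P'$ near $P$ with $u(P')\ne0$, and let $\phi$ be the steady state for which $u-\phi$ has a multiple zero at $P'$. As $P'\to P$ we have $\phi\to0$ in $C^1$. The loss is thus at least two, by Remark \ref{rmkbox} and Lemma \ref{lin}(i). Finally, if the box contains $k$ multiple zeros of $u$, then by Remark \ref{rmkbox} it contains at least $k$ multiple zeros of $u-\phi$ for every small $\phi$. So $2k$ does not exceed its loss.
\end{proof}

\section{Extremal Solutions}

In this section we fix $T>0$ and an \emph{amplitude}, by which we mean a bounded Lipschitz function $A:\R\to\R$ with $\inf A>0$. A \emph{step solution} is any solution $v$ with data $A\sigma$, where $\sigma\in\Sigma_N$ for some $N$.

\subsection{Existence}

Let $v$ be a step solution. By \eqref{duh}, for small $t$ we have $|v_x|\ge ct^{-1/2}$ within distance $t^{1/2}$ of a jump, and $\sigma v\ge c$ elsewhere. Thus one simple zero issues from each jump, and there are no others. Moreover, $\sigma v\ge c$ for $|x|$ large and $0<t\le T$. This follows from \eqref{duh} and compactness of the translates of $v$, since a solution with data at least $\inf A$ remains so. Together with \eqref{Q}, these facts give the following.

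\begin{rmk}\label{rmkpair}
Lemma \ref{lin} applies to $v-u$ whenever $v$ is a step solution, $u$ is a solution, and they have no common multiple zero in $\R\times(0,T]$.
\end{rmk}

\begin{lem}\label{count}
Let $v$ be a step solution with $\sigma\in\Sigma_N$. If $v(\cdot,T)$ has $j$ simple zeros and $v$ has $k$ multiple zeros in $\R\times(0,T]$, then $j+2k\le N$.
\end{lem}

\begin{proof}
For each small non-zero steady state $\phi$, the data of $v-\phi$ have the sign of $\sigma$. So $v-\phi$ has at most $N$ zeros at each time. Letting the size and period of $\phi$ tend to zero shows that $v$ satisfies the hypotheses of Lemma \ref{stab}. Take any $j$ simple and $k$ multiple zeros as in the statement. The former persist up to some time $T+\epsilon$, and the latter lie in disjoint boxes of positive loss below that time. For small $\phi$, both features pass to $v-\phi$, and Lemma \ref{lin}(ii) applies at time $T+\epsilon$.
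\end{proof}

For $\xi$ in the unit sphere $\mathbb S^N\subset\R^{N+1}$, let $\sigma_\xi\in\Sigma_N$ be the sign of $\sum_{i=0}^N\xi_ix^i$. The map $\xi\mapsto\sigma_\xi$ is odd and weak$^*$ continuous. Hence the solution $v^k_\xi$ with nonlinearity $f_k$ and data $A\sigma_\xi$ is odd and continuous in $\xi$. We apply the Borsuk-Ulam theorem and let $k\to\infty$ to obtain:

\begin{lem}\label{borsuk}
Any $N$ conditions, each of the form $v(P)=0$ or $v_x(P)=0$ with $P\in\R\times(0,\infty)$, are satisfied by a step solution with $\sigma\in\Sigma_N$.
\end{lem}

\begin{prop}\label{ext}
Let $Y\subset\R$ have $N\ge0$ points. There is exactly one step solution $v_Y$ which vanishes on $Y\times\{T\}$ and has data $A\sigma_Y$ with $\sigma_Y\in\Sigma_N$ and $\sigma_Y(+\infty)=1$. The function $\sigma_Y$ has exactly $N$ jumps. The zeros of $v_Y$ in $\R\times(0,T]$ are simple, and form $N$ disjoint curves which join these jumps to the points of $Y$.
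\end{prop}

\begin{proof}
Existence follows from Lemma \ref{borsuk} and the symmetry $v\mapsto-v$. The number of jumps and the description of the zeros follow from Lemma \ref{count}.

Let $\sigma$ and $\sigma'$ each have $N$ jumps and equal $1$ near $+\infty$. Let $\nu(x)$ and $\nu'(x)$ count their jumps in $(-\infty,x]$. If $\sigma-\sigma'$ has strictly alternating signs at points of continuity $x_1<\dots<x_m$, then
\begin{equation}\label{alt} \nu(x_i),\nu'(x_i)\in\{0,\dots,N\}\text{ increase strictly with $i$, and }\nu(x_i)\ne\nu'(x_i). \end{equation}
This forces $m\le N$. The difference of two solutions as in the statement therefore has data with fewer than $N$ sign changes, or zero data, and has $N$ zeros at time $T$. It vanishes identically by Lemma \ref{lin}.
\end{proof}

\subsection{Comparison}

We write $\nu_Y(x)$ for the number of jumps of $\sigma_Y$ in $(-\infty,x]$. The $N+1$ open intervals into which these jumps divide $\R$ are the \emph{cells} of $\sigma_Y$.

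\begin{prop}\label{schwarz}
Let $u$ be a solution with $|u_0|\le A$ which vanishes on $Y\times\{T\}$. Then
\[ |u(x,T)|\le|v_Y(x,T)|\quad\forall x\in\R. \]
Moreover, unless $u=\pm v_Y$ up to time $T$, neither of $v_Y\pm u$ has a multiple zero in $\R\times(0,T]$, and there is no cell on which $u_0\equiv A$ or $u_0\equiv-A$.
\end{prop}

\begin{proof}
Suppose that $u\ne\pm v_Y$. The data $A\sigma_Y\pm u_0$ are then non-zero and weakly have the sign of $\sigma_Y$, whilst $v_Y\pm u$ has at least $N$ zeros at time $T$. By Lemma \ref{lin}(ii) there are no multiple zeros, and both of $v_Y\pm u$ have the sign of $v_Y$ at time $T$. This gives the inequality. If $A\sigma_Y\pm u_0$ vanished on a cell, it would have fewer than $N$ sign changes, which Lemma \ref{lin}(ii) excludes.
\end{proof}

\begin{prop}\label{mono}
Let $Y_0$ be finite, and let $y<y'$ lie outside $Y_0$. Set $Y=Y_0\cup\{y\}$ and $Y'=Y_0\cup\{y'\}$. Then:
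\begin{enumerate}
\item[(i)] $\nu_{Y_0}\le\nu_Y\le\nu_{Y_0}+1$;
\item[(ii)] $|v_Y(x,T)|\le|v_{Y'}(x,T)|$ for $x<y$, and the reverse holds for $x>y'$;
\item[(iii)] $\nu_{Y'}\le\nu_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N=\#Y$. By Proposition \ref{schwarz}, each of the $N$ cells of $\sigma_{Y_0}$ contains a jump of $\sigma_Y$. This proves (i).

By \eqref{alt}, the data of $w=v_Y-v_{Y'}\not\equiv0$ have at most $N-1$ sign changes. Hence the points of $Y_0$ are the only zeros of $w(\cdot,T)$, and they are simple. Put $\pi(x)=\prod_{z\in Y_0}(x-z)$. At time $T$, $v_Y/\pi$ has the sign of $x-y$, $v_{Y'}/\pi$ has the sign of $x-y'$, and $w/\pi$ has constant sign. Evaluation at $y'$ shows that $w/\pi>0$, which gives (ii).

By Lemma \ref{lin}(ii), $\sigma_Y-\sigma_{Y'}$ must now alternate at $N$ points $x_i$, and be positive at $x_N$. It follows from \eqref{alt} that $\{\nu_Y(x_i),\nu_{Y'}(x_i)\}=\{i-1,i\}$. Since $\sigma_Y(x_i)=(-1)^{N-i}$, we have $\nu_Y(x_i)=i$. So $x_i$ lies to the right of the $i$-th jump of $\sigma_Y$ and to the left of the $i$-th jump of $\sigma_{Y'}$, which gives (iii).
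\end{proof}

\section{The Density of Zeros}

We first show that a long row of closely spaced zeros makes a solution small at earlier times, over a region whose size we compute. Proposition \ref{mono} then transfers this to arbitrary configurations of zeros.

\subsection{Propagation of Smallness}

In this subsection, all solutions satisfy $|u|\le B$ on $\R\times(0,T]$, and constants may depend on $B$ and $T$.

\begin{lem}\label{hump}
Let $0<d\le1$. If $u(\cdot,T)$ has a zero in each closed subinterval of $[x_0-1,x_0+1]$ of length $d$, then $|u(x_0,T)|\le Cd^{2\alpha}$.
\end{lem}

\begin{proof}
Otherwise, take a sequence of counterexamples with $x_0=0$ and $d\to0$. Let $m(r)$ be the maximum of $|u|$ on $[-r,r]\times[T-r^2,T]$. Choose $r$ to maximize $r^{-2\alpha}m(r)$ over $d\le r\le\min\{1,T^{1/2}/2\}$. These maxima tend to infinity, so $r\to0$ and $r^2m(r)^{p-1}\to0$. By interior estimates, a subsequence of $u(rx,T+r^2t)/m(r)$ converges locally uniformly in $t\le0$ to a non-zero solution to the heat equation. The limit has polynomial growth, and so is a polynomial. At $t=0$ it has a zero in every closed unit interval. It therefore vanishes at $t=0$, and hence identically, which is a contradiction.
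\end{proof}

The next estimate is not sharp. Its proof is a frequency argument in the manner of \cite{Po}, applied to the energy in similarity variables of \cite{GK}. See \cite{SW} and \cite{AB} for related sublinear results.

\begin{lem}\label{freq}
Let $0<\delta\le t_1\le T$, $0<d\le1$ and $x_1\in\R$. With $\tau=t_1+d^2-t$, set
\[ H(t)=(4\pi\tau)^{-1/2}\int_\R u(x,t)^2e^{-(x-x_1)^2/4\tau}\,dx. \]
Then $H(t)\le CH(t_1)^\theta$ for $\delta\le t\le t_1$, where $C=C(\delta,d)$ and $\theta=c(\delta)/\log(e/d)$.
\end{lem}

\begin{proof}
Write $u=\tau^\alpha z(y,s)$ with $y=(x-x_1)\tau^{-1/2}$ and $s=-\log\tau$, so that
\[ z_s=z_{yy}-\tfrac12yz_y+\alpha z+f(z). \]
Let $\langle\cdot\rangle$ be the mean with weight $e^{-y^2/4}$. The quantities $I=\langle z^2\rangle=\tau^{-2\alpha}H$ and $K=\langle z_y^2-\alpha z^2-2F(z)\rangle$ satisfy
\begin{equation}\label{IK} K'=-2\langle z_s^2\rangle,\qquad \tfrac12I'=\langle zz_s\rangle=-K-(1-p)\langle F(z)\rangle. \end{equation}
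Let $s_0<s\le s_1$ correspond to the times $\delta/2$, $t$ and $t_1$. Then $s-s_0\ge c(\delta)$ and $s_1-s_0\le\log((T+1)/d^2)$, whilst $I\le C$ on $[s_0,s_1]$.

Let $s_*$ be the first point of $[s,s_1]$ at which $K\le0$, with $s_*=s_1$ if there is none. Since $-K(s_1)\le CI(s_1)^{1/2}$, \eqref{IK} gives $\int_{s_*}^{s_1}\langle z_s^2\rangle\le CI(s_1)^{1/2}$, and so
\begin{equation}\label{Istar} I(s_*)\le CI(s_1)^{1/2}. \end{equation}
This suffices if $s_*=s$. Otherwise $K$ and $I$ are positive on $[s_0,s_*)$, and there we put $n=K/I$ and $m=(1-p)\langle F(z)\rangle/I$. By \eqref{IK} and the Cauchy-Schwarz inequality,
\[ (\log I)'=-2(n+m),\qquad n'\le-2(n+m)^2+2n(n+m)\le-2m^2. \]
Thus $n$ is non-increasing, and $2\int_s^{s_*}m\le\int_s^{s_*}(m^2+1)\le n(s)+C$. It follows that
\[ \log\frac{I(s)}{I(s_*)}\le(2(s_1-s)+1)n(s)+C,\qquad 2(s-s_0)n(s)\le C-\log I(s). \]
Eliminating $n(s)$ and using \eqref{Istar} gives $I(s)\le CI(s_1)^{(s-s_0)/(2(s_1-s_0)+1)}$.
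\end{proof}

\begin{rmk}\label{rmkproper}
In particular, a solution which vanishes identically at one time does so at all earlier times (compare \cite{AB}). Hence every solution with non-zero data is proper, and every other non-zero solution is a proper solution to [CP], possibly delayed.
\end{rmk}

\begin{prop}\label{sharp}
Let $\kappa,\ell>0$. Let $u=u_R$ be solutions, indexed by a sequence $R\to\infty$, such that $|u(x,T)|\le e^{-\ell R^2}$ for $|x|\le\kappa R$. Then $u(RX,t)\to0$ uniformly on compact subsets of
\[ \{(X,t):t>0,\ X^2<2(3+p)\ell(T-t)\}. \]
\end{prop}

\begin{proof}
We say that $u$ has \emph{rate} $\lambda>0$ on a set if $|u(RX,t)|\le e^{-\lambda R^2}$ on that set for all large $R$. Fix $\delta\in(0,T)$.

\emph{Step 1.} Suppose that $u$ has rate $\lambda\le1/8$ on the segment $[X_1-d,X_1+d]\times\{t_1\}$. In Lemma \ref{freq}, with $x_1=RX_1$, we then have $H(t_1)\le Ce^{-2\lambda R^2}$. Since $u_x$ is bounded for $t\ge\delta$,
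\[ |u(x,t)|^3\le CH(t)\exp\left(\frac{(|x-x_1|+1)^2}{4(t_1+d^2-t)}\right). \]
Hence $u$ has rate $\theta\lambda/2$, uniformly in $X_1$ and $t_1$, on
\begin{equation}\label{spread} \{\delta\le t\le t_1,\ (X-X_1)^2\le\theta\lambda(t_1-t)\}. \end{equation}
Taking $t_1=T$ gives a positive rate on the rectangle $[-\kappa/2,\kappa/2]\times[\delta,T]$.

Let $r_c=(2(3+p)\ell)^{1/2}$, so that $\gamma r_c^2=(1+p)\ell$. Choose $\tau_0\in(0,T-\delta)$ with $r_c(2\tau_0)^{1/2}\le\kappa/2$. From now on, set
\[ \tau=T+\tau_0-t,\qquad \Omega_r=\{\delta<t\le T,\ |X|<r\tau^{1/2}\}. \]
Let $r_*$ be the supremum of those $r\le r_c$ for which $u$ has a positive rate on each compact subset of $\Omega_r$. Then $r_*>0$, and $r_*$ itself has this property. It suffices to show that $r_*=r_c$, so suppose that $r_*<r_c$.

\emph{Step 2.} We show that $u$ has the single rate $\lambda=\min\{1/8,\gamma(r_c^2-r_*^2)/4\}$ on every compact set $\mathcal K\subset\Omega_{r_*}$. Take
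\[ \psi(X,t)=-g_1(X^2/\tau)-g_2(t), \]
with $g_1,g_2\ge0$ smooth, $g_1'\ge\gamma$ and $g_2'<0$, and take a smooth cut-off function $\chi(X,t)$ with compact support in $\Omega_{r_*}$. (This support may meet $t=T$.) We let $g_1$ become large only near $r_*^2$, and $g_2$ only near $\delta$. In this way we arrange that $\chi=1$ and $\psi\ge-\gamma r_*^2$ near $\mathcal K$, whilst $\psi\le-2\ell$ wherever $\chi\ne1$. With $\mu=1/(4\gamma)$,
\begin{equation}\label{HJ} \psi_t+\mu\psi_X^2=\frac{X^2}{\tau^2}g_1'(4\mu g_1'-1)-g_2'\ge c>0. \end{equation}

Set $\rho=\chi e^{R^2\psi}$ and $b=-\mu R\psi_X$, evaluated at $X=x/R$, and write $F=F(u)$. Equation \eqref{eq} gives, in the sense of distributions,
\begin{equation}\label{id1} (F-\tfrac12u_x^2)_t=u_t^2-(u_tu_x)_x,\qquad u_tu_x=(F+\tfrac12u_x^2)_x, \end{equation}
\begin{equation}\label{id2} u_x^2=(1+p)F-\tfrac12(\partial_t-\partial_x^2)u^2. \end{equation}
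We multiply the first identity in \eqref{id1} by $\rho$, use $u_t^2\ge2bu_tu_x-b^2u_x^2$, and integrate by parts over $t<T$. This gives
\begin{equation}\label{car1} \int_{t=T}\rho F\ge\iint\left[\rho_t(F-\tfrac12u_x^2)-(\rho_{xx}+2(b\rho)_x)(F+\tfrac12u_x^2)-b^2\rho u_x^2\right]. \end{equation}
Next we substitute \eqref{id2}, and move the derivatives of $u^2$ onto the weights. The resulting terms are bounded by integrals of $CR^4e^{R^2\psi}u^2$ over the support of $\rho$ and over its top side. The coefficient of $F$ in the double integral becomes
\[ \frac{1-p}2\rho_t-\frac{3+p}2(\rho_{xx}+2(b\rho)_x)-(1+p)b^2\rho. \]
Since $\frac{3+p}2(2\mu-1)-(1+p)\mu^2=\frac{1-p}2\mu$, where $\chi=1$ this coefficient equals
\[ \left(\frac{1-p}2R^2(\psi_t+\mu\psi_X^2)+O(1)\right)\rho, \]
which is at least $cR^2\rho$ by \eqref{HJ}. We already know that $u$ has some positive rate on the support of $\chi$. Hence $R^4u^2=o(F)$ there, and the error terms are absorbed where $\chi=1$. The terms on $t=T$, and those from the region where $\chi\ne1$, are $O(R^5e^{-(1+p)\ell R^2})$. Therefore
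\[ \iint_{\chi=1}e^{R^2\psi}F\le CR^5e^{-\gamma r_c^2R^2}. \]
As $u_x$ and $u_t$ are bounded, it follows that $|u|^{3+p}\le CR^5e^{-\gamma(r_c^2-r_*^2)R^2}$ on $\mathcal K$. This gives the rate $\lambda$.

\emph{Step 3.} Let $d<\tau_0$ be small. For $\delta\le t\le T-\tau_0$, we apply Step 1 with $t_1=t+d$ and $|X_1|\le r_*(\tau-d)^{1/2}-2d$. All of these segments lie in one compact subset of $\Omega_{r_*}$. By Step 2 and \eqref{spread}, $u$ has a positive rate for these $t$ and
\[ |X|\le r_*(\tau-d)^{1/2}-2d+(\theta\lambda d)^{1/2}. \]
Here $\lambda$ is independent of $d$ and $\theta=c/\log(e/d)$. The right hand side therefore exceeds $r_*\tau^{1/2}+d$ when $d$ is small. For $t\ge T-\tau_0$, the rectangle from Step 1 covers $\Omega_{r_c}$. This contradicts the definition of $r_*$.
\end{proof}

For $\beta,\kappa>0$, we introduce the equally spaced sets
\[ L_R=\{R+4\kappa Rj/N_R:1\le j\le N_R\},\qquad N_R=\lceil e^{\beta R^2}\rceil. \]

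\begin{cor}\label{row}
If $u_R$ vanishes on $L_R\times\{T\}$, then every limit of $u_R$ as $R\to\infty$ vanishes for $0<t\le T-(1+2\kappa)^2\beta_*/\beta$.
\end{cor}

\begin{proof}
Let $0<\ell<2\alpha\beta$. By Lemma \ref{hump}, for large $R$ we have $|u_R(x,T)|\le e^{-\ell R^2}$ when $|x-(1+2\kappa)R|\le\kappa R$. Apply Proposition \ref{sharp} about the point $(1+2\kappa)R$, and note that $4\alpha(3+p)=1/\beta_*$.
\end{proof}

\subsection{The Upper Bound}

\begin{thm}\label{disc}
Let $u$ be a proper solution. Then the zeros of $u(\cdot,T)$ are isolated for each $T>0$, and so the conclusions of Lemma \ref{stab} hold for $u$.
\end{thm}

\begin{proof}
Suppose that $u(\cdot,T)$ has infinitely many zeros in $[-a,a]$. Take $A\equiv1+\|u_0\|_\infty$, $\kappa=1$, $\beta$ large and $R>a$. Choose $N_R$ of these zeros, and move them one at a time to the points of $L_R$. Propositions \ref{schwarz} and \ref{mono}(ii) give
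\[ |u(x,T)|\le|v_{L_R}(x,T)|\quad\forall x<-a. \]
Letting $R\to\infty$, we deduce from Corollary \ref{row} and \eqref{sup} that $|u(x,T)|\le U(9\beta_*/\beta)$ for $x<-a$. As $\beta$ is arbitrary, $u(\cdot,T)$ vanishes on $(-\infty,-a)$. Proposition \ref{sharp} now applies to $u(x-2R,t)$ with every $\ell$. It gives $u\equiv0$ for $t<T$, which is a contradiction.
\end{proof}

\begin{thm}\label{nec}
If $Z$ is the zero set at time $T$ of a proper solution $u$, then $\beta(Z)\le\beta_*/T$.
\end{thm}

\begin{proof}
By restarting $u$ at an arbitrarily small positive time, we may assume that $u_0$ is Lipschitz, and that $|u_0|\ge c_0>0$ on a bounded open interval $I$. We use the amplitude
\[ A=\max\{|u_0|,c_0\}. \]
Suppose that $\beta(Z)>\beta>(1+2\kappa)^2\beta_*/T$ with $\kappa>0$. After a reflection if necessary, there is a sequence $R\to\infty$ for which $Z\cap[0,R]$ contains a set $Y_R$ of $N_R$ points. Write $v_R=v_{Y_R}$.

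On $I$ we have $u_0\equiv A$ or $u_0\equiv-A$. By Proposition \ref{schwarz}, $\sigma_{Y_R}$ therefore has at most one jump in $I$. We pass to a subsequence along which $\sigma_{Y_R}$ is a fixed constant on an open interval $I'\subset I$, and $v_R$ converges to a solution $V$. Then $V$ has non-zero data and is proper. By Theorem \ref{disc} and Remark \ref{rmkbox}, $V$ has no multiple zeros for $t<T$, since $v_R$ has none. We may also choose $x_0\in I'$ with $V(x_0,T)\ne0$.

Let $n_R(t)$ be the number of zeros of $v_R(\cdot,t)$ in $(-\infty,x_0]$. By \eqref{duh}, there is $t_1\in(0,T)$, independent of $R$, such that $v_R(x_0,t)\ne0$ for $t\le t_1$. Thus $n_R(t_1)=\nu_{Y_R}(x_0)$. Now $(V,V_x)\ne(0,0)$ on $\{x_0\}\times[t_1,T]$. For each time in $[t_1,T]$ there are therefore a neighbourhood $J$ and a point $x_1<x_0$ such that, for $t\in J$ and $R$ large, $v_R(x_1,t)\ne0$ and $v_R(\cdot,t)$ has at most one zero in $[x_1,x_0]$. So $n_R$ varies by at most one on $J$, and by compactness $|n_R(T)-n_R(t_1)|\le C$. Since $n_R(T)\le\#(Z\cap[0,|x_0|])$, Proposition \ref{mono}(iii) gives
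\[ \nu_{L_R}(x_0)\le\nu_{Y_R}(x_0)\le C. \]
Along a further subsequence, $\sigma_{L_R}$ is then a fixed constant on some interval, and $v_{L_R}$ converges to a proper solution. This contradicts Corollary \ref{row}.
\end{proof}

\section{Solutions to [CP] with Prescribed Zeros}

We now take a constant amplitude $A\equiv M$ and let $M\to0$. The main point is to prevent the jumps of the extremal solutions from becoming dense.

\subsection{Preliminary Bounds}

As shown in \cite{MN}, the equation
\begin{equation}\label{ode} w''+\tfrac12\eta w'+f(w)-\alpha w=0\quad\forall\eta\in\R \end{equation}
has a bounded solution for all small values of $(w(0),w'(0))$. For each $b\in\R$ it provides the solution to [CP] given by
\begin{equation}\label{h} h(x,t)=t^\alpha w\left((x-b)t^{-1/2}\right). \end{equation}

\begin{lem}\label{osc}
For $0<\beta<\beta_*$ and $0<\epsilon\le1$ there is $\delta>0$ such that, if $0<|w(0)|+|w'(0)|\le\delta$, then $w$ has a zero in $(\eta,\eta+\epsilon e^{-\beta\eta^2})$ for every $\eta\in\R$.
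\end{lem}

\begin{proof}
Set $E=\frac12(w')^2+F(w)$ and
\[ G=E-\frac\alpha2w^2+\frac1{3+p}\left(\eta ww'+\frac14\eta^2w^2-\frac12w^2\right). \]
Differentiation, using \eqref{ode}, gives
\[ G'=-\eta\left(2\gamma E-\frac{\alpha+1/2}{3+p}w^2\right). \]
Fix $\beta'\in(\beta,\beta_*)$ and put $\gamma'=\gamma\beta'/\beta_*$. For $\eta\ge0$, and as long as $(1+\eta^2)|w|^{1-p}$ stays below a small constant, we have $E/2\le G\le2E$ and $G'\le-2\gamma'\eta G$. Hence $E(\eta)\le4E(0)e^{-\gamma'\eta^2}$, and so
\begin{equation}\label{gauss} |w(\eta)|^{1-p}\le CE(0)^{(1-p)/(1+p)}e^{-2\beta'\eta^2}. \end{equation}
For small $\delta$, \eqref{gauss} improves the smallness assumption, and so holds for all $\eta\ge0$. By symmetry it holds for $\eta\le0$ too. On an interval without zeros, $z=e^{\eta^2/8}w$ satisfies
\[ z''+\left(|w|^{p-1}-\alpha-\tfrac14-\tfrac1{16}\eta^2\right)z=0. \]
The result follows from \eqref{gauss} and Sturm's comparison theorem, on decreasing $\delta$.
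\end{proof}

\begin{prop}\label{jumps}
Suppose that $\beta(Z)<\beta_*/T$. There is a constant $K$ such that, for each finite $Y\subset Z$ and all sufficiently small $M$ (depending on $\#Y$), $\sigma_Y$ has at most $K$ jumps in $[-1,1]$.
\end{prop}

\begin{proof}
Choose $\beta(Z)<\beta_1<\beta_2<\beta/T<\beta_*/T$. Set $y_i=(\beta_1^{-1}\log i)^{1/2}$ and $Y^N=\{y_1,\dots,y_N\}$. We first show that, with $C$ independent of $N$,
\begin{equation}\label{model} \nu_{Y^N}(1)\le C\quad\text{for all small }M. \end{equation}
Write $v=v_{Y^N}$. We have $y_{i+1}-y_i\ge ce^{-\beta_2y_i^2}$. By Lemma \ref{osc}, there is $\delta>0$ such that each solution \eqref{h} with $|b|\le5$ and $0<|w(0)|+|w'(0)|\le\delta$ has, at time $T$, a zero in every component of $\R\setminus Y^N$. At these zeros $v-h$ equals $v$, and so alternates in sign. Hence $v-h$ has at least $N$ zeros at time $T$, and by Lemma \ref{lin}(ii) it has no multiple zero. Since $(h,h_x)=(t^\alpha w(0),t^{\alpha-1/2}w'(0))$ at $x=b$, and $v$ itself has no multiple zero, we conclude that
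\begin{equation}\label{jet} t^{-\alpha}|v|+t^{1/2-\alpha}|v_x|>\delta\quad\text{on }[-5,5]\times(0,T]. \end{equation}

Put $t_M=M^{1-p}/8$. For $t\le t_M$, \eqref{sup} and \eqref{duh} give $|v-MS(t)\sigma_{Y^N}|\le M/4$. So every zero lies within $2t_M^{1/2}$ of a jump. Each zero curve thus moves by at most $4Nt_M^{1/2}$ up to time $t_M$, which is less than $1$ for small $M$.

For $t\ge t_M$, \eqref{sup} and rescaled interior estimates give $|v_t|+|v_{xx}|\le Ct^{\alpha-1}$. By \eqref{jet}, the zeros in $[-5,5]$ then have speed at most $Ct^{-1/2}$ and are at least $ct^{1/2}$ apart. Hence there is $t_1\in(0,T)$, independent of $N$ and of small $M$, such that each curve which starts in $x\le1$ lies in $x\le3$ at time $t_1$. Boundedly many curves end in $x\le4$. Each of the others must cross $[3,4]$ after time $t_1$. A crossing takes time at least $c$, and at most $C$ curves lie in $[3,4]$ at once. This proves \eqref{model}.

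Now let $z_1<z_2<\cdots$ be the positive points of $Z$. Since $\beta(Z)<\beta_1$, we have $z_i\ge y_i$ for all but finitely many $i$, and similarly for the negative points. So $Y$ splits as $Y_-\cup Y_0\cup Y_+$, where $\#Y_0\le C$ and each of $Y_+$ and $-Y_-$ arises from a set $Y^N$ by moving points to the right. By \eqref{model} and Proposition \ref{mono}(i),(iii), $\sigma_Y$ has at most $\#Y_-+C$ jumps in $(-\infty,1]$. By symmetry it has at most $\#Y_++C$ jumps in $[-1,\infty)$. It has $\#Y$ jumps in all, and the result follows.
\end{proof}

An interval without jumps survives the limit $M\to0$, by the following barrier argument.

\begin{lem}\label{pos}
For $r>0$ and $0<\theta<1$ there is $t_0>0$ with the following property. If $|u_0|\le1$, and $u_0$ is a positive constant on $[-2r,2r]$, then $u(0,t)\ge\theta U(t)$ for $0<t\le t_0$.
\end{lem}

\begin{proof}
For $|x|\le r$ and $t\le t_0=\min\{1,(r/2L)^2\}$, set
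\[ \underline u=\theta U(t)-K\zeta^{2\alpha},\qquad \zeta=(|x|+Lt^{1/2}-r/2)_+. \]
By \eqref{sup}, we may fix $K$ so that $\underline u<u$ on the parabolic boundary for every $L>0$. We have
\[ \underline u_t-\underline u_{xx}=\theta U^p-2\alpha K\zeta^{2\alpha-2}\left(\tfrac12L\zeta t^{-1/2}-(2\alpha-1)\right). \]
Since $\theta<\theta^p$, this is less than $f(\underline u)$ where $\zeta\le\epsilon t^{1/2}$, for a small $\epsilon$ independent of $L$. Where $\zeta\ge\epsilon t^{1/2}$, we have $U^p\le C\zeta^{2\alpha-2}$ and $f(\underline u)\ge-K^p\zeta^{2\alpha-2}$, so the same holds for large $L$. Thus $\underline u$ is a strict subsolution, and it can have no first point of contact with $u$.
\end{proof}

\subsection{Existence}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $T>0$ and $Z\subset\R$. The following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is the zero set at time $T$ of a proper solution to \eqref{eq};
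\item[(b)] $Z$ is the zero set at time $T$ of a proper solution to [CP];
\item[(c)] $\beta(Z)\le\dfrac{1-p}{4(3+p)T}$.
\end{enumerate}
The solution $V$ in (b) can be chosen so that all of its zeros in $\R\times(0,T]$ are simple, and so that $|u(\cdot,T)|\le|V(\cdot,T)|$ for every solution $u$ to [CP] which vanishes on $Z\times\{T\}$.
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{nec}. Assume (c). Let $Z_n=Z\cap[-n,n]$, and let $v_n=v_{Z_n}$ with amplitude $1/n$. A subsequence converges to a solution $V$ to [CP] which vanishes on $Z\times\{T\}$. The final inequality in the statement follows from Proposition \ref{schwarz}.

We first show that $V(x_0,T)\ne0$ for $x_0\notin Z$. Let $h$ be the solution \eqref{h}, delayed by $T/2$, with $b=x_0$ and $(w(0),w'(0))=(\delta,0)$. In Lemma \ref{osc} take $\beta>\beta_*/2$, so that $2\beta/T>\beta(Z)$. If $\epsilon$ is small, then in each interval $(x_0,x_0+r]$ or $[x_0-r,x_0)$, $h(\cdot,T)$ has at least as many zeros as $Z$ has points. Hence $Z_n$ arises from a set $Y$ of zeros of $h(\cdot,T)$ by moving points away from $x_0$, outermost first. Propositions \ref{mono}(ii) and \ref{schwarz} give
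\[ |v_n(x_0,T)|\ge|v_Y(x_0,T)|\ge|h(x_0,T)|>0, \]
and the last quantity is independent of $n$.

We next show that $V$ is proper. Otherwise, by Remark \ref{rmkproper}, $V\equiv0$ for $t\le3s$, with $0<3s<T$. We work with $s$ as the initial time. Since $\beta(Z)<\beta_*/(T-s)$, Proposition \ref{jumps} provides amplitudes $M_n\to0$ for which $\sigma_{Z_n}$ has at most $K$ jumps in $[-1,1]$. By Lemma \ref{borsuk}, there is a step solution $\tilde v_n$, with amplitude $M_n$ and at most $\#Z_n+2$ jumps, which vanishes on $Z_n\times\{T\}$ and has a multiple zero at $P=(0,2s)$. By Proposition \ref{schwarz}, each of the $\#Z_n+1$ cells of $\sigma_{Z_n}$ contains one of its jumps. So at most $K+2$ of these jumps lie in $[-1,1]$.

We pass to a subsequence along which the data of $\tilde v_n$ have a fixed sign on a fixed interval, and $\tilde v_n\to\tilde V$. Extended by zero to $t\le s$, $\tilde V$ solves [CP] and vanishes on $Z\times\{T\}$. By Lemma \ref{pos} and Remark \ref{rmkproper}, it is non-trivial at each time $t>s$. Theorem \ref{disc} therefore places its multiple zero $P$ in a box of positive loss within $s<t<3s$. There $v_n\to0$, so $v_n-\tilde V$ has a multiple zero for large $n$, by Remark \ref{rmkbox}. This contradicts Proposition \ref{schwarz}.

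Finally, by Theorem \ref{disc}, a multiple zero of $V$ would lie in a small box with loss at least two, for $V$ and hence for $v_n$. This is impossible for $t<T$. For $t=T$, at least two zero curves of $v_n$ would enter the box from below and reach time $T$ inside it. But a small box contains only one point of $Z\times\{T\}$.
\end{proof}

\section{Multiple Front Solutions to [CP]}

The front constructed in \cite{MN} satisfies $u(x,t)/U(t)\to\operatorname{sgn}x$ as $t\to0$. More generally, we say that a solution to [CP] \emph{has at most $N$ fronts} if it has at most $N$ zeros at each positive time and, for some $\sigma\in\Sigma_N$ and all but finitely many $x$,
\begin{equation}\label{trace} u(x,t)/U(t)\to\sigma(x)\quad\text{as }t\to0. \end{equation}

\begin{thm}\label{dense}
Every proper solution $u$ to [CP] is a limit of solutions to [CP] with finitely many fronts. Consequently, the set of all solutions to [CP] is the closure of these solutions and their delays.
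\end{thm}

\begin{proof}
By Theorem \ref{disc}, $u$ has at most countably many multiple zeros. Choose distinct points $P_1,P_2,\dots$, dense in $\R\times(0,\infty)$, at times when $u$ has none. Fix $n$, and write
\[ \mathcal Ew=(w(P_1),w_x(P_1),\dots,w(P_n),w_x(P_n))\in\R^{2n}. \]

We claim that $\mathcal E(v-u)\ne0$ for every solution $v$ with data $M\sigma$, where $M>0$ and $\sigma\in\Sigma_{2n-1}$. Suppose otherwise. By Lemma \ref{count}, $v$ has finitely many multiple zeros. Hence $u$ and $v$ have none in common in a thin horizontal strip about each $P_i$, and \eqref{pot} holds in this strip. Also $v-u$ is non-trivial at each time, since $|v|\to(M^{1-p}+(1-p)t)^\alpha>U(t)$ as $|x|\to\infty$. By Lemma \ref{lin}(i), the points $P_i$ lie in disjoint boxes of positive loss for $v-u$. Thus $v(x+a,t)-u(x,t)$ has at least $n$ multiple zeros for all small $a$. Remark \ref{rmkpair} applies to this difference for all but countably many $a$, and Lemma \ref{lin}(ii) gives $2n\le2n-1$. This proves the claim.

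Now let $v^k_{\xi,M}$ be the solution with nonlinearity $f_k$ and data $M\sigma_\xi$. Define
\[ \Phi_{k,M}:\mathbb S^{2n-1}\to\R^{2n},\qquad \Phi_{k,M}(\xi)=M^{-1}\mathcal E(v^k_{\xi,M}-u). \]
As $M\to\infty$, $\Phi_{k,M}$ converges, uniformly in $\xi$ and $k$, to the odd map $\xi\mapsto\mathcal E(S(t)\sigma_\xi)$. This map has no zero, by Lemma \ref{lin}(ii) with $Q=0$, and so has odd degree by Borsuk's theorem. Fix $M_0>0$. By this convergence, the claim and compactness, $\Phi_{k,M}$ has no zero for $M\ge M_0$ when $k$ is large. Hence $\Phi_{k,M_0}/|\Phi_{k,M_0}|$ has odd degree, and takes the value $(0,\dots,0,1)$. Letting $k\to\infty$ gives a step solution, with amplitude $M_0$ and at most $2n-1$ jumps, which equals $u$ at $P_1,\dots,P_n$.

Let $M_0\to0$ along a sequence for which these solutions converge, their jumps converge in $[-\infty,\infty]$, and their signs at $+\infty$ agree. The limit $u_n$ solves [CP]. It satisfies \eqref{trace} by Lemma \ref{pos} and \eqref{sup}, and so is proper. By Theorem \ref{disc} and Remark \ref{rmkbox}, each simple or multiple zero of $u_n$ gives a nearby zero of the same kind for the approximating step solutions. As in the proof of Lemma \ref{count}, it follows that $u_n$ has at most $2n-1$ zeros at each time. Finally, $u_n(P_i)=u(P_i)$ for $i\le n$, so $u_n\to u$ by compactness. The last statement follows from Remark \ref{rmkproper}, with $u\equiv0$ obtained as the delay tends to infinity.
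\end{proof}

\section{Discussion}

Theorem \ref{nec} allows an origin from trivial data to be detected at a single time. If a bounded solution has zero set $Z$ at time $T$ and $\beta_*/T<\beta(Z)<\infty$, then it vanished identically up to time $T-\beta_*/\beta(Z)$. By Theorem \ref{main}, no later time can be inferred from $Z$.

The small localized solutions of \cite{MN} attain equality in \eqref{crit}, by Lemma \ref{osc}. The formal approximation in \cite[Section 3.2]{MN} thus correctly predicts oscillation at a Gaussian rate. Its constant needs correction, since it would give $(1-p)/8$ in place of $\beta_*$.

Two questions remain open. The first is whether $\pm V$ are the only proper solutions to [CP] on $\R\times[0,T]$ which have only simple zeros and have zero set $Z$ at time $T$. The second is what replaces Theorem \ref{main} in higher dimensions, where the comparison arguments of Section 3 are unavailable.

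\end{document}
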